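\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Boundary asymptotics in a nonlocal spectral problem\\ via one-sided averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of V.~Rybalko and A.~Rybalko on the lowest eigenvalues of the operator
$$
\mathcal L_\ve\rho=-\frac1{\ve^d}\int_\Omega J\Bigl(\frac{|x-y|^2}{\ve^2}\Bigr)\rho(y)\,dy+a(x)\rho(x)
$$
when $a$ has a non-degenerate minimum at a point $x_0\in\partial\Omega$. As $\ve\to0$,
$\lambda_\ve^{(k)}=a(x_0)-1+\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}-\alpha q_0)+o(\ve)$,
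where $\Lambda_0$ is an Airy eigenvalue, $\mu^{(k)}$ are the eigenvalues of a tangential harmonic oscillator, $\alpha$ is the inner normal derivative of $a$, and $q_0>0$ depends only on the kernel. Convolution with a probability density supported in a half-space reduces the problem to a differential operator with separated variables, and $q_0$ is the mean of this density in the normal direction. The proof covers all $d\ge2$, Lipschitz kernels with compact support, and $C^2$ boundaries.
\end{abstract}

\section{Introduction}

We are concerned with the bottom of the spectrum of the convolution-type operator
\begin{equation}\label{L}
\mathcal L_\ve\rho=-\frac1{\ve^d}\int_\Omega J\Bigl(\frac{|x-y|^2}{\ve^2}\Bigr)\rho(y)\,dy+a(x)\rho(x)
\end{equation}
in a bounded domain $\Omega\subset\R^d$, for small $\ve>0$. Such operators model populations whose members move by jumps with length of order $\ve$, see \cite{HMMV,BCV}.

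For a kernel of unit mass the principal eigenvalue tends to $\min a-1$ \cite{BCV}; a non-selfadjoint counterpart of this fact is in \cite{PR}. The next terms were found by V.~Rybalko and A.~Rybalko \cite{RR}. Their main result, \cite[Theorem 2.2]{RR}, treats a minimum on the boundary. The proof, written for $d=2$, constructs a boundary layer with four correctors, factors it out of the energy, and establishes compactness and $\Gamma$-convergence for the resulting functionals with degenerate weights. We know of no other proof. For the Dirichlet operator $-\ve^2\Delta+x_1$ in a planar domain, an expansion of the same shape is proved in \cite{CKPRS}. The additional feature of \eqref{L} is that the boundary acts as if it were moved outwards by a distance $\ve q_0$. Shifts of this kind are familiar from the Milne problem \cite{Spi}, from truncated convolution operators \cite{Wid}, and from corrected diffusion approximations \cite{Sie,GM}.

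In this note we prove \cite[Theorem 2.2]{RR} directly from the minimax principle, without correctors or compactness arguments. We construct a probability density $\omega$, supported in the half-space $z_d\ge0$, and average functions against it on the scale $\ve$. The Dirichlet energy of the average is at most the nonlocal energy of the original function, and the $L^2$ norm hardly changes. Averaging preserves the half-space and moves mass inwards by $\ve q_0$ in the mean. By Jensen's inequality this costs at most $\ve\alpha q_0+o(\ve)$ in potential energy, which gives the lower bound. Undoing the averaging in the normal variable gives trial functions for the upper bound.

Several ingredients are borrowed. Eigenvalues are compared through a smoothing map, with a symmetric kernel, in \cite{BIK}. The normal factor of $\omega$ is the limiting overshoot density of a random walk and comes from the Wiener--Hopf factorization \cite[Chapters XI, XII]{Fel}. We obtain this factorization from the nonlinear equation of Engibaryan and Arutyunyan \cite{EA}. Our cut-off lemma is the IMS localization formula in nonlocal form, cf.\ \cite{LY}. The product form of the trial functions is as in \cite{RR}, and the final comparison with a separated operator is as in \cite{CKPRS}. What appears to be new is the use of the one-sided Wiener--Hopf factor as the smoothing kernel. We prove everything that we need from these sources.

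Section \ref{setup} states the theorem and Section \ref{proof} proves it. Subsection \ref{half} factorizes the kernel and identifies $q_0$, Subsection \ref{layer} constructs the normal profile, and Subsections \ref{upper} and \ref{lower} contain the two bounds. The results of \cite{RR} on interior minima and on the convergence of eigenfunctions are not discussed here.

\section{Problem setup and main result}\label{setup}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^2$ boundary, and let $a\in C^2(\overline\Omega)$. We assume that $J\ge0$ is Lipschitz with compact support and that $K(z):=J(|z|^2)$ has integral one over $\R^d$. Fix $R$ such that $K(z)=0$ for $|z|\ge R$, and put
$$
m=a-1,\qquad \vartheta=\int_{\R^d}K(z)|z|^2dz,\qquad \sigma=\Bigl(\frac{\vartheta}{2d}\Bigr)^{1/2}.
$$

Suppose that $m$ has a unique minimum point in $\overline\Omega$ and that this point is $0\in\partial\Omega$. Write $x=(s,x_d)$, where the $x_d$-axis is the inner normal at $0$ and the $s_i$-axes are the principal directions. Let $\kappa_i$ be the principal curvatures, nonnegative for a convex domain. The minimum is assumed to be non-degenerate:
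\begin{equation}\label{nondeg}
\alpha:=\partial_{x_d}m(0)>0,\qquad
Q(s):=\frac12\sum_{i<d}\alpha\kappa_is_i^2+\frac12\sum_{i,j<d}\partial^2_{x_ix_j}m(0)s_is_j>0\quad(s\ne0).
\end{equation}

Let $\Lambda_0<\Lambda_1<\dots$ be the Dirichlet eigenvalues of the Airy operator $-\sigma^2\frac{d^2}{dq^2}+\alpha q$ on $(0,\infty)$. Let $\mu^{(1)}\le\mu^{(2)}\le\dots$ be the eigenvalues of the oscillator $-\sigma^2\Delta+Q$ in $\R^{d-1}$. Finally, let $I_0(t)=\int_{\R^{d-1}}K(z',t)\,dz'$ and consider the problem
\begin{equation}\label{milne}
U\in C[0,\infty),\qquad U(t)=\int_0^\infty I_0(t-y)U(y)\,dy\quad(t\ge0),\qquad U(t)-t\to q_0\quad(t\to\infty).
\end{equation}
With $\tilde\varphi(t)=U(t)-t$, this is the definition of $q_0$ in \cite[Corollary 4.6]{RR}. Lemma \ref{lem:milne} below shows that \eqref{milne} is solvable for exactly one real number $q_0$, and that $q_0>0$.

\begin{thm}\label{main}
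Under the above assumptions, for every fixed $k$ and all small $\ve$ the operator $\mathcal L_\ve$ has at least $k$ eigenvalues, counted with multiplicity, below its essential spectrum. The $k$-th of them satisfies
\begin{equation}\label{asym}
\lambda_\ve^{(k)}=m(0)+\ve^{2/3}\Lambda_0+\ve\bigl(\mu^{(k)}-\alpha q_0\bigr)+o(\ve),\qquad\ve\to0.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 2.2]{RR}, which include $J\in C^2$ and $\partial\Omega\in C^3$, imply ours. The formula is printed there with $+\alpha q_0$, for the same positive $q_0$. That sign is a misprint: the expansion $\Lambda_\ve=\Lambda_0-\alpha q_0\ve^{1/3}+\dots$ used in the proof \cite[Subsection 4.1]{RR} leads to \eqref{asym}.
\end{rem}

All functions other than Fourier transforms $\hat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$ and their multipliers are real. Functions in $L^2(\Omega)$ or $L^2(0,\infty)$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm. Set $V=m-m(0)\ge0$ and $p=1-\hat K$. The quadratic form of $\mathcal L_\ve-m(0)$ is $F_\ve(u)=E_\ve(u)+\int_\Omega Vu^2dx$, where
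$$
E_\ve(u)=\frac12\iint K(z)\bigl(u(x+\ve z)-u(x)\bigr)^2dx\,dz=\frac1{(2\pi)^d}\int p(\ve\xi)|\hat u(\xi)|^2d\xi .
$$
The operator $\mathcal L_\ve-m(0)$ differs from multiplication by $1+V$ by a compact operator, so its essential spectrum lies in $[1,\infty)$. By the minimax principle,
\begin{equation}\label{minimax}
\lambda_\ve^{(k)}-m(0)=\inf_{\substack{S\subset L^2(\Omega)\\ \dim S=k}}\ \max_{u\in S\setminus\{0\}}\frac{F_\ve(u)}{\|u\|^2},
\end{equation}
and the $k$-th eigenvalue exists whenever the right-hand side is less than $1$.

The symbol $p(\xi)=\int K(z)(1-\cos\xi\cdot z)\,dz$ is positive for $\xi\neq0$, equals $\sigma^2|\xi|^2+O(|\xi|^4)$ near zero, and tends to $1$ at infinity. Together with $1-\cos t\le t^2/2$ this gives
\begin{equation}\label{symbol}
c\min\{|\xi|^2,1\}\le p(\xi)\le\sigma^2|\xi|^2,\qquad c>0.
\end{equation}
We also use the one-dimensional forms $E^0_\ve$ and $F^0_\ve$, obtained by replacing $\Omega$, $K$, $V$ with $(0,\infty)$, $I_0$, $\alpha r$. Their symbol is $p_0(\zeta)=1-\hat I_0(\zeta)=p(0,\zeta)$.

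\section{Concentration at the boundary point}\label{proof}

Fix $k$ and $\eta\in(0,1)$. From now on $\ve$ is small, constants may depend on $k$ and $\eta$ but not on $\ve$, and
$$
\delta=\ve^{4/9},\qquad\text{so that}\qquad \ve^2\delta^{-2}=\ve^{2/3}\delta=\ve^{10/9}=o(\ve).
$$

Near the origin $\Omega=\{x_d>g(s)\}$, where $g(s)=\frac12\sum\kappa_is_i^2+o(|s|^2)$ and $|\nabla g(s)|\le C|s|$. We use the coordinates $s$ and $r=x_d-g(s)$, whose Jacobian is one. The tangential derivatives of $m$ vanish at $0$, so Taylor's formula gives
\begin{equation}\label{taylor}
V=\alpha r+Q(s)+o(|s|^2)+O(r|s|+r^2).
\end{equation}
In particular $V\ge c(r+|s|^2)$ near $0$, and $0$ is the only zero of $V$ in $\overline\Omega$. Absorbing $r|s|$ into $Q(s)$ and $r^2$ by Young's inequality, we conclude that
\begin{equation}\label{box}
r\le C\delta,\qquad |s|\le C\sqrt\delta,\qquad \alpha r+(1-\eta)Q(s)\le(1+C\delta)V\qquad\text{on }\{V\le2\delta\}.
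\end{equation}
The first lemma allows us to work in this set.

\begin{lem}\label{lem:cut}
There is a function $\chi$, vanishing where $V\ge2\delta$, with the following property. If $u\ne0$ and $F_\ve(u)\le\ell\|u\|^2$ with $\ell\le\delta/2$, then $\chi u\ne0$ and
$$
F_\ve(\chi u)\le(\ell+C\ve^{10/9})\|\chi u\|^2 .
$$
The same holds for $F^0_\ve$, with $\alpha r$ in place of $V$.
\end{lem}

\begin{proof}
Let $\chi=\chi_1=\cos\tau$ and $\chi_2=\sin\tau$, where $\tau=\frac\pi2\min\{1,(V/\delta-1)_+\}$. Since $\chi_1^2+\chi_2^2=1$,
$$
\sum_j\bigl(\chi_ju(x)-\chi_ju(y)\bigr)^2=\bigl(u(x)-u(y)\bigr)^2+u(x)u(y)\sum_j\bigl(\chi_j(x)-\chi_j(y)\bigr)^2 .
$$
The last term vanishes unless $x,y\in\Omega$. As $V$ is Lipschitz in $\Omega$, this term is at most $C\ve^2\delta^{-2}|u(x)u(y)|$ for $|x-y|\le R\ve$. Hence, with $\ell'=\ell+C\ve^{10/9}<\delta$,
$$
F_\ve(\chi_1u)+\delta\|\chi_2u\|^2\le F_\ve(\chi_1u)+F_\ve(\chi_2u)\le\ell'\bigl(\|\chi_1u\|^2+\|\chi_2u\|^2\bigr).
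$$
Both assertions follow. The proof for $F_\ve^0$ is identical.
\end{proof}

\subsection{Factorization on the half-line}\label{half}

\begin{lem}\label{lem:WH}
There is a bounded probability density $\nu$, supported in $[0,R]$, such that
\begin{equation}\label{WH}
\sigma^2\zeta^2|\hat\nu(\zeta)|^2=p_0(\zeta),\qquad\zeta\in\R.
\end{equation}
The function $b=1/\hat\nu$ is smooth and $|b|+|b'|\le C(1+|\zeta|)$. If $v\in H^1(\R)$ vanishes on $(-\infty,0)$, then so does the function $f\in L^2(\R)$ defined by $\hat f=b\hat v$.
\end{lem}

\begin{proof}
Starting from $H_0=0$, define functions on $(0,\infty)$ by
$$
H_{n+1}(t)=I_0(t)+\int_0^\infty H_n(t+y)H_n(y)\,dy .
$$
By induction they increase with $n$ and vanish for $t>R$. Their integrals satisfy $h_{n+1}=\frac12+\frac12h_n^2$ and $h_0=0$, so $h_n\uparrow1$. By monotone convergence, $H=\lim H_n$ is a probability density on $[0,R]$ and $H=I_0+H*\check H$ on $(0,\infty)$, where $\check H(t)=H(-t)$. Both $I_0$ and $H*\check H$ are even. Therefore
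\begin{equation}\label{ladder}
I_0=H+\check H-H*\check H\ \text{ on }\R,\qquad\text{that is,}\qquad p_0=|1-\hat H|^2 .
\end{equation}
Comparing the terms of order $\zeta^2$ at zero gives $\int tH(t)\,dt=\sigma$. Thus $\nu(t)=\sigma^{-1}\int_t^\infty H(y)\,dy$, $t>0$, is a probability density. It satisfies $i\sigma\zeta\hat\nu=1-\hat H$, which proves \eqref{WH}. In particular $\hat\nu$ has no zeros. The bounds on $b=i\sigma\zeta/(1-\hat H)$ hold because $\hat H'$ is bounded and $|1-\hat H|^2=p_0\ge c$ for $|\zeta|\ge1$.

For the last assertion, note that $f-H*f=\sigma v'$. So $f_-=f\mathbf 1_{(-\infty,0)}$ coincides with $H*f_-$ on $(-\infty,0)$, and hence $\|f_-\|\le\|H*f_-\|$. Since $|\hat H(\zeta)|<1$ for $\zeta\ne0$, Plancherel's theorem forces $f_-=0$.
\end{proof}

The next lemma serves only to match the mean of $\nu$ with the constant used in \cite{RR}.

\begin{lem}\label{lem:milne}
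Problem \eqref{milne} is solvable if and only if $q_0=\int t\nu(t)\,dt$.
\end{lem}

\begin{proof}
Put $q=\int t\nu(t)\,dt>0$. For a locally integrable $U$ vanishing on $(-\infty,0)$ let $Y=U-H*U=\sigma(\nu*U)'$. By \eqref{ladder}, the integral equation in \eqref{milne} is equivalent to
\begin{equation}\label{Y}
Y(t)=\int_0^RH(y)Y(t+y)\,dy,\qquad t\ge0 .
\end{equation}
If $U$ solves \eqref{milne}, then $Y$ is continuous on $[0,\infty)$ and tends to $\sigma$ at infinity. If $|Y-\sigma|$ had a positive maximum, \eqref{Y} would fail at the largest maximum point. So $Y=\sigma$ and $(\nu*U)(t)=t$ for $t\ge0$. On the other hand, $(\nu*U)(t)=t+q_0-q+o(1)$ as $t\to\infty$. Hence $q_0=q$.

Conversely, let $U_0(t)=(t+q)\mathbf 1_{t>0}$. The function $t_+-\nu*U_0$ is Lipschitz and vanishes outside $[0,R]$. By Lemma \ref{lem:WH} it equals $\nu*f$ for some $f\in L^2(0,\infty)$. For $U=U_0+f$ we get $Y=\sigma$ on $(0,\infty)$, so $U=I_0*U$ there. Thus $U$ is continuous on $[0,\infty)$. For $t>R$ we have $f=I_0*f$, which tends to zero at infinity because $I_0,f\in L^2$.
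\end{proof}

\subsection{The boundary layer profile}\label{layer}

\begin{lem}\label{lem:profile}
There is a function $f_\ve$, supported in $[0,2\delta/\alpha]$, such that $\|f_\ve\|=1$ and
$$
F^0_\ve(f_\ve)\le\ve^{2/3}\Lambda_0-\ve\alpha q_0+C\ve^{10/9}.
$$
\end{lem}

\begin{proof}
Let $\phi_0$ be the normalized Airy eigenfunction corresponding to $\Lambda_0$, and let $v(r)=\ve^{-1/3}\phi_0(r/\ve^{2/3})$. Then $v$ and $rv$ belong to $H^1(\R)$, and
$$
\|v\|=1,\quad\|v'\|\le C\ve^{-2/3},\quad\|(rv)'\|\le C,\quad
\sigma^2\ve^2\|v'\|^2+\alpha\int rv^2dr=\ve^{2/3}\Lambda_0 .
$$
Define $f$ by $\hat f(\zeta)=b(\ve\zeta)\hat v(\zeta)$. By Lemma \ref{lem:WH}, rescaled by $\ve$, we have $f\in L^2(0,\infty)$, $\hat f\in H^1(\R)$ and
$$
E^0_\ve(f)=\sigma^2\ve^2\|v'\|^2 .
$$
Also $\|f\|\ge1$, since $|b|\ge1$. From $b(\zeta)=1+iq_0\zeta+O(\zeta^2)$ near zero and the growth bounds on $b$ and $b'$ we get, on all of $\R$,
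$$
\bigl||b|^2-1\bigr|\le C\zeta^2,\qquad|ib'\bar b+q_0|\le C(|\zeta|+\zeta^2).
$$
Plancherel's theorem and the Cauchy--Schwarz inequality now give
\begin{align*}
\int rf^2dr&=\frac1{2\pi}\int\Bigl(|b(\ve\zeta)|^2\,i\hat v'\,\overline{\hat v}+\ve\,(ib'\bar b)(\ve\zeta)\,|\hat v|^2\Bigr)d\zeta\\
&=\int rv^2dr-\ve q_0+O\bigl(\ve^2\|(rv)'\|\,\|v'\|+\ve^2\|v'\|+\ve^3\|v'\|^2\bigr).
\end{align*}
The remainder is $O(\ve^{4/3})$. Hence $F^0_\ve(f)\le(\ve^{2/3}\Lambda_0-\ve\alpha q_0+C\ve^{4/3})\|f\|^2$. Take $f_\ve=\chi f/\|\chi f\|$ with $\chi$ from Lemma \ref{lem:cut}.
\end{proof}

\subsection{Upper bound}\label{upper}

Choose a $k$-dimensional space $\Psi\subset C_c^\infty(\R^{d-1})$ on which
$$
\sigma^2\|\nabla\psi\|^2+\int Q\psi^2ds\le(\mu^{(k)}+\eta)\|\psi\|^2 .
$$
For $\psi\in\Psi$ put $\psi_\ve(s)=\ve^{-(d-1)/4}\psi(s/\sqrt\ve)$ and $u(x)=f_\ve(r)\psi_\ve(s)$. The map $\psi\mapsto u$ is a linear isometry into $L^2(\Omega)$. Let $\|\psi\|=1$; the estimates below are uniform in such $\psi$. On the support of $u$ we have $r\le C\delta$ and $|s|\le C\sqrt\ve\le C\delta$. So by \eqref{taylor},
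\begin{equation}\label{upV}
\int Vu^2dx\le(1+C\delta)\,\alpha\int rf_\ve^2dr+\ve\int Q\psi^2ds+o(\ve).
\end{equation}

To estimate $E_\ve(u)$, let $D(t)=\|f_\ve(\cdot+t)-f_\ve\|^2$. Then $E^0_\ve(f_\ve)=\frac12\int I_0(t)D(\ve t)\,dt$, and for real $A,B$
$$
\int\bigl(Af_\ve(r+t)-Bf_\ve(r)\bigr)^2dr=(A-B)^2+AB\,D(t).
$$
The shift $x\mapsto x+\ve z$ changes $r$ by $\ve(z_d-\gamma)$, where $\gamma=(g(s+\ve z')-g(s))/\ve$. Integrating first in $r$ and substituting $t=z_d-\gamma$, we obtain
\begin{align*}
E_\ve(u)={}&\frac12\iint K(z)\bigl(\psi_\ve(s+\ve z')-\psi_\ve(s)\bigr)^2ds\,dz\\
&+\frac12\iiint K(z',t+\gamma)\,D(\ve t)\,\psi_\ve(s+\ve z')\psi_\ve(s)\,dt\,dz'\,ds .
\end{align*}
By \eqref{symbol} the first term is at most $\ve\sigma^2\|\nabla\psi\|^2$. In the second term only $|z'|\le R$ and $|s|\le C\sqrt\ve$ contribute, so $|\gamma|\le C\sqrt\ve$ and $|t|\le R+1$. For such $t$, again by \eqref{symbol},
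$$
D(\ve t)=\frac1\pi\int(1-\cos\ve t\zeta)|\hat f_\ve(\zeta)|^2d\zeta\le CE^0_\ve(f_\ve).
$$
Moreover, $\int|\psi_\ve(s+\ve z')\psi_\ve(s)|\,ds\le1$. Since $K$ is Lipschitz, replacing $\gamma$ by $0$ changes the second term by at most $C\sqrt\ve\,E^0_\ve(f_\ve)$. After this replacement the term is at most $E^0_\ve(f_\ve)$. Adding \eqref{upV} and using Lemma \ref{lem:profile}, we find
$$
F_\ve(u)\le(1+C\delta)F^0_\ve(f_\ve)+\ve(\mu^{(k)}+\eta)+o(\ve)\le\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}+\eta-\alpha q_0)+o(\ve).
$$
By \eqref{minimax}, the eigenvalue $\lambda^{(k)}_\ve$ exists and
\begin{equation}\label{up}
\lambda^{(k)}_\ve-m(0)\le\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}+\eta-\alpha q_0)+o(\ve).
\end{equation}

\subsection{Lower bound}\label{lower}

We first extend $\nu$ to an averaging kernel in $\R^d$.

\begin{lem}\label{lem:av}
There is a compactly supported probability density $\omega(z)=\beta(z')\nu(z_d)$ such that, for all $u\in L^2(\R^d)$ and $\ve>0$, the function $v(x)=\int u(x-\ve z)\omega(z)\,dz$ satisfies
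\begin{equation}\label{av}
\sigma^2\ve^2\|\nabla v\|^2\le E_\ve(u),\qquad\|v\|^2\ge\|u\|^2-CE_\ve(u).
\end{equation}
\end{lem}

\begin{proof}
Since $K$ is even in $z_d$,
$$
p(\xi)-p_0(\xi_d)-\sigma^2|\xi'|^2=\int K(z)\Bigl[\cos(\xi_dz_d)\,(1-\cos\xi'\!\cdot z')-\tfrac12(\xi'\!\cdot z')^2\Bigr]dz .
$$
For $|z|\le R$ the bracket is $O(|\xi'|^2\min\{|\xi|^2,1\})$. Thus \eqref{WH} and \eqref{symbol} give
$$
\sigma^2|\xi|^2|\hat\nu(\xi_d)|^2\le p_0(\xi_d)+\sigma^2|\xi'|^2\le(1+C_1|\xi'|^2)\,p(\xi).
$$
Any probability density $\beta\in C_c^\infty(\R^{d-1})$ satisfies $|\hat\beta(\xi')|^2\le(1+c|\xi'|^2)^{-1}$ for some $c>0$. Indeed, $|\hat\beta|^2$ has a non-degenerate maximum $1$ at zero, is less than $1$ elsewhere, and decays rapidly. By dilating $\beta$ we can arrange $c=C_1$, and then $\sigma^2|\xi|^2|\hat\omega(\xi)|^2\le p(\xi)$. Furthermore, $|\hat\omega|^2$ is smooth and has its maximum $1$ at zero, so $1-|\hat\omega(\xi)|^2\le C\min\{|\xi|^2,1\}\le Cp(\xi)$. Now \eqref{av} follows from Plancherel's theorem.
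\end{proof}

Let $S$ be the span of the first $k$ eigenfunctions of $\mathcal L_\ve$, and let $\ell=\lambda^{(k)}_\ve-m(0)$. By \eqref{up}, $0\le\ell\le C\ve^{2/3}$. For $\rho\in S\setminus\{0\}$ put $u=\chi\rho$, and let $v$ be the average of $u$ from Lemma \ref{lem:av}. Lemmas \ref{lem:cut} and \ref{lem:av} give $u\ne0$ and
\begin{equation}\label{uv}
F_\ve(u)\le(\ell+C\ve^{10/9})\|u\|^2,\qquad\|v\|^2\ge(1-C\ve^{2/3})\|u\|^2 .
\end{equation}

Set $\tilde r=r+\ve^{10/9}$ and $W=\alpha\tilde r+(1-\eta)Q(s)$. Let $x\in\operatorname{supp}u$ and $z\in\operatorname{supp}\omega$. By \eqref{box}, the gradients of $g$ and $Q$ are $O(\sqrt\delta)$ between $x$ and $x+\ve z$, and $\ve\sqrt\delta=\ve^{11/9}$. Since $z_d\ge0$, it follows that
\begin{equation}\label{shift}
\begin{aligned}
\tilde r(x+\ve z)&=r(x)+\ve z_d+\ve^{10/9}+O(\ve^{11/9})>0,\\
0\le W(x+\ve z)&\le(1+C\delta)V(x)+\ve\alpha z_d+C\ve^{10/9}.
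\end{aligned}
\end{equation}
The first line shows that $w(s,\tilde r):=v(x)$ is an $H^1$ function with compact support in the half-space $\tilde r>0$. By the second line, Jensen's inequality $v^2(x)\le\int u^2(x-\ve z)\omega(z)\,dz$, and the identity $\int z_d\,\omega\,dz=q_0$,
\begin{equation}\label{lowV}
\int Wv^2dx\le\iint W(x+\ve z)u^2(x)\omega(z)\,dz\,dx\le(1+C\delta)\int Vu^2dx+(\ve\alpha q_0+C\ve^{10/9})\|u\|^2 .
\end{equation}
Next, $\partial_{x_d}v=\partial_{\tilde r}w$ and $\nabla_sv=\nabla_sw-\partial_{\tilde r}w\,\nabla g$, while $|\nabla g|^2\le C\delta$ on the support of $v$. Young's inequality gives
\begin{equation}\label{lowE}
(\partial_{\tilde r}w)^2+(1-\eta)|\nabla_sw|^2\le|\nabla v|^2+\eta^{-1}|\nabla g|^2(\partial_{x_d}v)^2\le(1+C\delta)|\nabla v|^2 .
\end{equation}

Consider the form with separated variables
$$
G_\ve(w)=\int_{\tilde r>0}\Bigl[\sigma^2\ve^2(\partial_{\tilde r}w)^2+\alpha\tilde rw^2+(1-\eta)\bigl(\sigma^2\ve^2|\nabla_sw|^2+Q(s)w^2\bigr)\Bigr]ds\,d\tilde r
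$$
with the Dirichlet condition at $\tilde r=0$. By scaling, its eigenvalues are $\ve^{2/3}\Lambda_j+(1-\eta)\ve\mu^{(i)}$, where $j\ge0$ and $i\ge1$. For small $\ve$ the $k$-th of them is $\ve^{2/3}\Lambda_0+(1-\eta)\ve\mu^{(k)}$. Combining \eqref{lowE}, \eqref{av} and \eqref{lowV}, and then using \eqref{uv} and $\|w\|=\|v\|$, we get
$$
G_\ve(w)\le(1+C\delta)F_\ve(u)+(\ve\alpha q_0+C\ve^{10/9})\|u\|^2\le(\ell+\ve\alpha q_0+C\ve^{10/9})\|w\|^2 .
$$
The linear map $\rho\mapsto w$ is injective on $S$ by \eqref{uv}, so the minimax principle for $G_\ve$ yields
\begin{equation}\label{low}
\ve^{2/3}\Lambda_0+(1-\eta)\ve\mu^{(k)}\le\lambda^{(k)}_\ve-m(0)+\ve\alpha q_0+C\ve^{10/9}.
\end{equation}
Since $\eta\in(0,1)$ is arbitrary, \eqref{up} and \eqref{low} prove Theorem \ref{main}. \qed

\end{document}
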